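\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\allowdisplaybreaks

\newcommand{\tro}{\mathcal{L}}
\newcommand{\sch}{\mathcal{S}}
\newcommand{\si}{\mathcal{K}}
\newcommand{\prj}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dt}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cp}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ti}{\mathscr{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\DA}{\mathrm{AD}}
\newcommand{\upd}{U_P}
\newcommand{\une}{U^e_{NP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\supp}{supp}

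\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Optimal rates for spectral Galerkin methods]{Spectral Galerkin methods for transfer operators: optimal rates and the role of C-expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wormell proved that Fourier and Chebyshev Galerkin approximations of the transfer operator of a $C^{r+1}$ full-branch expanding map, and of its solution operator, have error $O(N^{3/2-r})$ in bounded variation norm. On an interval her theorem needs two extra hypotheses, partition spacing and C-expansion. We show that for every real $r\ge1$ the error is $O(N^{1-r})$, and $o(N^{1-r})$ when $r$ is an integer, and that these rates are optimal. This proves her conjecture on the convergence of invariant densities, without its logarithmic factor.

We also remove the partition spacing hypothesis, and show that invariant densities converge at the optimal rate when C-expansion is replaced by a non-resonance condition that every analytic map satisfies. Some condition is needed: we construct $C^\infty$ maps with arbitrarily strong expansion whose Galerkin systems are singular at infinitely many orders and whose density estimates are unbounded. Two simple modifications of the method attain the optimal rate for every map.
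\end{abstract}

\maketitle

\section{Introduction}

The long-time statistics of a full-branch expanding map $f$ of a circle or interval $\Lambda$ are governed by its transfer operator
\[ (\tro\phi)(x)=\sum_{f(y)=x}\frac{\phi(y)}{|f'(y)|}. \]
The invariant density $\rho$ is the normalised fixed point of $\tro$, and quantities such as diffusion coefficients are built from sums $\sum_n\tro^n\phi$. Closed forms for these objects are rare, so one has to discretise.

In a spectral Galerkin method one compresses $\tro$ to the span of the Fourier modes or Chebyshev polynomials of order at most $N$. Following work of Baladi and Holschneider \cite{BH} on wavelet bases, Wormell \cite{W} gave a quantitative analysis of this method in the space $BV$ of functions of bounded variation. Her main theorem \cite[Theorem 2]{W} bounds the error by $O(N^{3/2-r})$ for $C^{r+1}$ maps with $r$ an integer, and by an exponentially small quantity for analytic maps. Interval maps are required to satisfy a partition spacing condition and to be \emph{C-expanding}, meaning that $\cos^{-1}\circ f\circ\cos$ is uniformly expanding. She raised the problem of finding the optimal rates. On numerical evidence she conjectured that for $C^{r+1}$ circle maps, with $r$ not necessarily an integer, the error in $\rho$ is $O(N^{1-r}\log N)$ \cite[Section 4.2.2]{W}.

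Later work has concentrated on analytic maps. Bandtlow and Slipantschuk \cite{BS} proved exponential convergence of Lagrange interpolation when the inverse branches send an ellipse into a smaller confocal one. Least-squares projections and certified resonances for analytic circle maps are treated in \cite{W2} and \cite{BNT} respectively. For finitely differentiable maps we know of no improvement on the rate in \cite{W}.

In this paper we determine the optimal rate. It is $O(N^{1-r})$ for all real $r\geq1$, improving to $o(N^{1-r})$ at integers (Theorems \ref{t:main} and \ref{t:sharp}). Thus Wormell's conjecture holds without the logarithm. The method also converges for $C^2$ maps, where the earlier bound grows with $N$. No partition spacing condition is needed.

We then ask whether C-expansion can be dropped too. The method turns out to be stable, with optimally convergent densities, provided only that the iterates of $\cos^{-1}\circ f\circ\cos$ do not have slope $\pm1$ on a set of positive measure (Theorem \ref{t:stable} and Corollary \ref{c:acim}). One might expect it to converge for all smooth uniformly expanding maps, but this is false, however large $\inf|f'|$ is (Theorem \ref{t:counter}). Convergence for all maps is recovered by tapering the Galerkin matrix, or by a typical change of coordinates (Theorems \ref{t:taper} and \ref{t:mobius}).

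The rates in \cite{W} come from bounding matrix entries one at a time. We instead bound the whole truncation error at once, using almost analytic extensions in the manner of Dyn'kin \cite{Dyn}. This makes the contraction of ellipses used in \cite{BS} available at finite smoothness. Our stability analysis follows a principle familiar from finite sections of Toeplitz operators \cite{BoS}, that an obstruction to stability may sit at the truncation edge.

Some questions remain. We do not optimise the exponent in the analytic case, and our constants are not explicit. We do not classify the resonant maps for which the unmodified method converges, and our counterexamples have a very large number of branches.

Section \ref{s:setup} defines the maps and states the main theorems, Section \ref{s:alg} describes the two modified algorithms, and Section \ref{s:proofs} contains the proofs. Two lemmas are proved in appendices.

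\section{Set-up and main theorems}\label{s:setup}

We first describe the maps and the regularity conditions, keeping to the notation of \cite{W} where possible. We then state the results on stability, convergence, optimality and divergence, in that order.

\subsection{Systems under consideration}

\subsubsection{Classes of maps}

The class $\upd$ consists of the $C^2$ maps of $\Lambda=\R/2\pi\Z$ with $\inf|f'|>1$. If $v:\R\to\R$ inverts a lift of $f$, the inverse branches are $v_\iota=v(\cdot+2\pi\iota)$ for $\iota\in I=\{0,\dots,|\deg f|-1\}$.

A map of $\Lambda=[-1,1]$ belongs to the class $\une$ when the following hold:
\begin{itemize}
\item There are finitely or countably many disjoint open intervals $\mathcal O_\iota$, $\iota\in I$, of total length $2$, and $C^2$ diffeomorphisms $v_\iota:\Lambda\to\overline{\mathcal O_\iota}$, such that $f=v_\iota^{-1}$ on $\mathcal O_\iota$.
\item The distortion is bounded: $\sup_\iota\|v_\iota''/v_\iota'\|_\infty<\infty$.
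\item Some iterate of $f$ satisfies $\inf|(f^n)'|>1$.
\end{itemize}

For a word $w=\iota_1\cdots\iota_n\in I^n$ put $v_w=v_{\iota_1}\circ\dots\circ v_{\iota_n}$. On the interval we use the coordinate $\theta\in[0,\pi]$ given by $x=\cos\theta$, identify $\phi$ with $\phi\circ\cos$, and set
\[ \nu_w=\cos^{-1}\circ v_w\circ\cos,\qquad h_w=|v_w'|\circ\cos. \]
On the circle we set $\theta=x$, $\nu_w=v_w$ and $h_w=|v_w'|$. In both cases $\tro^n\phi=\sum_{w\in I^n}h_w\,\phi\circ\nu_w$. Define
\[ \check\lambda_n=\Big(\sup_{w\in I^n}\|\nu_w'\|_\infty\Big)^{-1},\qquad \check\lambda=\check\lambda_1,\qquad \check\lambda_*=\inf_{n\geq1}\check\lambda_n. \]
By Lemma \ref{l:basic} below, $\check\lambda_n\to\infty$ and $\check\lambda_*>0$.

C-expansion is the condition $\check\lambda>1$. It implies $\check\lambda_*=\check\lambda$, and it makes the third axiom above automatic (see Appendix \ref{a:basic}). The class $U_{NP}$ of \cite{W} consists of the C-expanding maps in $\une$ for which $|\mathcal O_\iota|/d(\mathcal O_\iota,\partial\Lambda)$ is bounded over the intervals not touching $\partial\Lambda$. We never assume this partition spacing condition.

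We call $f$ \emph{non-resonant} if
\begin{equation}\tag{NR}\label{NR}
|\nu_w'|\neq1\ \text{ almost everywhere, for every non-empty word } w.
\end{equation}
Maps in $\upd$ and C-expanding maps are non-resonant. So is every map in $\une$ with real-analytic branches. Otherwise some $|\nu_w'|$ would equal $1$ identically and $v_w$ would be onto $\Lambda$, whereas $f$ has at least two branches.

\subsubsection{Distortion conditions}

For real $r\geq1$ we say that $f$ satisfies $(\DD_r)$ if
\begin{equation}\tag{$\DD_r$}
\sup_{\iota\in I}\frac{\|v_\iota'\|_{C^r}}{\inf|v_\iota'|}<\infty.
\end{equation}
For integer $r$ the norm is the largest supremum of the derivatives of order at most $r$, and the condition is equivalent to that of \cite{W}. For other $r$ it is the H\"older norm. Every map in $\upd\cup\une$ satisfies $(\DD_1)$.

We say that $f$ satisfies $(\DA_\delta)$ if the $v_\iota$ extend holomorphically, with $v_\iota''/v_\iota'$ uniformly bounded, to the strip $|\Im z|\le\delta$ (on the circle) or to its image under $\cos$ (on the interval).

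We write $(\D)$ for any of these conditions, and attach to it a class $\kappa^*(\D)$ of positive sequences $K$:
\begin{align*}
K\in\kappa^*(\DD_r)&\iff K(N)=\begin{cases}O(N^{1-r}),& r\notin\N,\\ o(N^{1-r}),& r\in\N,\end{cases}\\
K\in\kappa^*(\DA_\delta)&\iff K(N)=O(e^{-\zeta N})\text{ for some }\zeta>0.
\end{align*}

\subsection{Main results}

Let $E_N$ be the space of trigonometric polynomials (on the circle) or polynomials (on the interval) of degree at most $N$. Let $\prj_N$ be the $L^2(d\theta)$-orthogonal projection onto $E_N$. Non-integer subscripts are rounded down. With $\Dt=d/d\theta$ we use the norms
\[ \|\phi\|_{BV}=\|\phi\|_\infty+\Var\phi,\qquad \|\phi\|_H^2=\|\phi\|_2^2+\|\Dt\phi\|_2^2, \]
where $\|\cdot\|_2$ is the norm of $L^2(d\theta)$. The Sobolev space $H$ embeds continuously in $BV$ and compactly in $C(\Lambda)$. The projection $\prj_N$ is also orthogonal in $H$.

Let $\ti\phi=\int_\Lambda\phi\,dx$, and fix a real $u\in\bigcup_NE_N$ with $\ti u=1$. Wormell's \emph{solution operator} is
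\[ \sch=\si^{-1},\qquad \si=\id-\tro+u\ti. \]
It is bounded on $BV$, with $\sch u=\rho$ and $\sch\phi=\sum_{n\geq0}\tro^n\phi$ whenever $\ti\phi=0$ \cite[Theorem 1]{W}. For $N\geq\deg u$ the Galerkin approximations are
\[ \tro_N=\prj_N\tro|_{E_N},\qquad \si_N=\prj_N\si|_{E_N},\qquad \sch_N=\si_N^{-1},\qquad \rho_N=\sch_Nu. \]

Our first result says that, for non-resonant maps, the Galerkin solution is as good as the best approximation from $E_N$, up to a constant.

\begin{theorem}\label{t:stable}
Let $f\in\upd\cup\une$ be non-resonant. There is $C$ such that for all large $N$ the operator $\si_N$ is invertible, $\|\sch_N\|_H\le C$, and
\[ \|\sch_N\prj_N\phi-\sch\phi\|_H\le C\|(\id-\prj_N)\sch\phi\|_H\qquad(\phi\in H). \]
\end{theorem}

The main theorem is the following.

\begin{theorem}\label{t:main}
Let $f\in\upd\cup\une$ satisfy $(\D)$, and let $0<\gamma\le1$.
\begin{enumerate}[(a)]
\item If $\gamma<\check\lambda$, there is $K\in\kappa^*(\D)$ such that for all large $N$ and all $\phi\in E_{\gamma N}$,
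\[ \|\tro_N\phi-\tro\phi\|_{BV}\le K(N)\|\phi\|_{BV}. \]
\item If $\gamma<\check\lambda_*$ and $f$ is non-resonant, there is $K\in\kappa^*(\D)$ such that for all large $N$ and all $\phi\in E_{\gamma N}$,
\[ \|\sch_N\phi-\sch\phi\|_{BV}\le K(N)\|\phi\|_{BV}. \]
\end{enumerate}
In particular, if $f\in\upd$ or $f$ is C-expanding, both bounds hold on all of $E_N$.
\end{theorem}

Taking $\gamma$ small and $\phi=u$ gives the convergence of densities.

\begin{corollary}\label{c:acim}
If $f\in\upd\cup\une$ is non-resonant and satisfies $(\D)$, then $\|\rho_N-\rho\|_{BV}\le K(N)$ for some $K\in\kappa^*(\D)$ and all large $N$.
\end{corollary}

For a $C^{4.125}$ circle map this is $O(N^{-2.125})$, the exponent observed numerically in \cite[Section 4.2.2]{W}. Neither the rates nor the thresholds in Theorem \ref{t:main} can be improved.

\begin{theorem}\label{t:sharp}
\begin{enumerate}[(a)]
\item Let $\Lambda$ be either domain and let $r\geq1$. Put $d_N=\inf_{\psi\in E_N}\|\rho-\psi\|_{BV}$. If $r\notin\N$, there is a two-branch map with $\check\lambda>1$, satisfying $(\DD_r)$, for which $\liminf N^{r-1}d_N>0$. If $r\in\N$ and $K\in\kappa^*(\DD_r)$, there is such a map for which $\limsup d_N/K(N)=\infty$. For these maps and large $N$, the $BV$ operator norms of $\tro_N-\tro$ and $\sch_N-\sch$ on $E_N$ are at least a positive constant times $d_N$.
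\item Let $f\in\une$. If $\check\lambda<\gamma\le1$, the $BV$ operator norm of $\tro_N-\tro$ on $E_{\gamma N}$ has positive lower limit. If $f$ is non-resonant and $\check\lambda_*<\gamma\le1$, so does that of $\sch_N-\sch$.
\end{enumerate}
\end{theorem}

Finally, \eqref{NR} cannot be omitted, and C-expansion cannot be relaxed even to $\check\lambda\geq1$.

\begin{theorem}\label{t:counter}
For every $\lambda>1$ there is $f\in\une$ with finitely many $C^\infty$ branches, $\inf|f'|\geq\lambda$ and $\check\lambda=1$, such that
\begin{enumerate}[(a)]
\item $\si_N$ is singular for infinitely many $N$;
\item along another sequence of $N\to\infty$, $\si_N$ is invertible and $\int_\Lambda|\rho_N|\,dx\to\infty$.
\end{enumerate}
\end{theorem}

\section{Algorithms}\label{s:alg}

For maps that are not C-expanding, \cite[Appendix A]{W} proposes passing to an iterate, or to a conjugate designed to be C-expanding. We give two alternatives that need no information about the map.

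The first multiplies row $j$ of the matrix of $\tro_N$ by $\min\{1,2-2j/N\}$. Let $\prj_N^\sharp$ be $\prj_N$ followed by this multiplier, and put $\si_N^\sharp=(\id-\prj^\sharp_N\tro+u\ti)|_{E_N}$. Smoothed truncations have been used for Anosov maps by Faure, Roy and Sj\"ostrand \cite{FRS} and by Crimmins and Froyland \cite{CF}.

\begin{theorem}\label{t:taper}
Let $f\in\une$ satisfy $(\D)$, and let $0<\gamma\le1$ with $\gamma<\check\lambda_*$. There is $K\in\kappa^*(\D)$ such that for large $N$ the operator $\si_N^\sharp$ is invertible and
\[ \|(\si_N^\sharp)^{-1}\phi-\sch\phi\|_{BV}\le K(N)\|\phi\|_{BV}\qquad(\phi\in E_{\gamma\lfloor N/2\rfloor}). \]
\end{theorem}

The second applies the unmodified method to $f_s=\Theta_s\circ f\circ\Theta_s^{-1}$, where $\Theta_s(x)=(x+s)/(1+sx)$ and $|s|<1$. This map lies in $\une$ and satisfies the same distortion condition as $f$, possibly with a smaller $\delta$.

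\begin{theorem}\label{t:mobius}
For every $f\in\une$, the map $f_s$ is non-resonant for all but countably many $s\in(-1,1)$.
\end{theorem}

\section{Proofs of results}\label{s:proofs}

We first bound the truncation error $(\id-\prj_N)\tro$ (Lemma \ref{l:trunc}). We next prove stability, and combine the two to obtain Theorems \ref{t:main} and \ref{t:taper}. Theorems \ref{t:mobius}, \ref{t:sharp} and \ref{t:counter} come last. The letters $c$ and $C$ denote positive constants that may change from line to line and do not depend on $N$, on $\phi$ or on the branch.

On the interval write $v_w=A_w\circ g_w$, where $g_w$ is an increasing diffeomorphism of $\Lambda$ and $A_w$ is affine with slope $\pm\ell_w$, $\ell_w>0$. Then $\sum_{w\in I^n}\ell_w=1$. On either domain define
\[ \M\psi=\sum_{\iota\in I}h_\iota\,\nu_\iota'\,\psi\circ\nu_\iota. \]
The following consequences of bounded distortion are proved in Appendix \ref{a:basic}.

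\begin{lemma}\label{l:basic}
Let $f\in\upd\cup\une$. There are $C$ and $\vartheta<1$ such that for all $n\geq1$:
\begin{enumerate}[(a)]
\item $\check\lambda_n^{-1}\le C\vartheta^n$. If $f$ satisfies $(\D)$ then so does $f^n$, possibly with a smaller $\delta$.
\item $\|\M^n\|_2\le C\vartheta^n$ and $\|\tro^n\phi\|_\infty+\|\Dt\tro^n\phi-\M^n\Dt\phi\|_2\le C\|\phi\|_\infty$ for $\phi\in H$. The series defining $\M$ converges in operator norm.
\item $\sch$ is bounded on $H$.
\item If $f\in\une$, there is a positive cosine polynomial $W$ with $\|W^{-1}\M W\|_2<1$.
\end{enumerate}
\end{lemma}

\subsection{The truncation error}

Let $f\in\une$ satisfy $(\DD_r)$. Extend the $g_\iota$ to functions supported in $[-2,2]$ and uniformly bounded in $C^{r+1}$. Choose a complex-valued $q\in C_c^\infty(\R)$ with $\int s^jq(s)\,ds=i^j$ for all integers $0\le j\le r+1$. For a function $a$ on $\R$ set
\[ \tilde a(x+iy)=\int a(x+ys)q(s)\,ds. \]
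Then $\tilde a=a$ on $\R$. With $\dbar=\frac12(\partial_x+i\partial_y)$ we have
\[ \dbar\tilde a(x+iy)=\int a'(x+ys)q_1(s)\,ds,\qquad q_1(s)=\tfrac12(1+is)q(s), \]
and the moments of $q_1$ of order at most $r$ vanish. By Taylor's theorem,
\begin{equation}\label{e:omega1}
\Omega:=\sum_\iota\ell_\iota\Big(|\dbar\widetilde{g_\iota'}|+|y|^{-1}|\dbar\tilde g_\iota|\Big)\le C|y|^{r-1}.
\end{equation}

Suppose $r$ is an integer. Then $\hat q_1(\xi)=O(|\xi|^{r+1})$ at $0$. Plancherel's theorem in $x$ followed by a rescaling of $y$ gives
\[ \iint|\dbar\tilde a|^2|y|^{-1-2m}\,dx\,dy=C_m\|a^{(m+1)}\|^2_{L^2(\R)}\qquad(m=0,\dots,r). \]
Taking $(a,m)=(g_\iota,r)$ and $(g_\iota',r-1)$ and using Minkowski's inequality, we find
\begin{equation}\label{e:omega2}
\iint\Omega^2|y|^{1-2r}\,dx\,dy<\infty\qquad(r\in\N).
\end{equation}

Under $(\DA_\delta)$ we let the tilde denote holomorphic extension, so that $\Omega=0$ near $\Lambda$. In both cases we put $\tilde v_\iota=A_\iota\circ\tilde g_\iota$.

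Define $t(z)\geq0$ by $2\cosh t(z)=|z-1|+|z+1|$, so that $t(\cos\zeta)=|\Im\zeta|$. This function is positive and harmonic off $\Lambda$. It is the distance to $\Lambda$ in the metric $|dz|/|1-z^2|^{1/2}$. The maximum principle gives the Bernstein--Walsh inequality $|\phi(z)|\le e^{Mt(z)}\|\phi\|_\infty$ for $\phi\in E_M$.

\begin{lemma}\label{l:ellipse}
For every $p>1/\check\lambda$ there are $t_0,C>0$ such that, for all $\iota$, $M$, $\phi\in E_M$ and $z=x+iy$ with $t(z)\le t_0$,
\[ |\phi(\tilde v_\iota(z))|+\ell_\iota|y|\,|\phi'(\tilde v_\iota(z))|\le Ce^{pMt(z)}\|\phi\|_\infty. \]
\end{lemma}

\begin{proof}
Fix $p'\in(1/\check\lambda,p)$. We first find $t_1>0$ such that
\begin{equation}\label{e:contract}
t(\tilde v_\iota(z))\le p'\,t(z)\qquad(\iota\in I,\ t(z)\le t_1).
\end{equation}
For a $C^1$ map $F$ with $F(\Lambda)\subset\Lambda$ let
\[ \dil_F(z)=\|dF(z)\|\,|1-z^2|^{1/2}\,|1-F(z)^2|^{-1/2}. \]
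If $\dil_F\le b$ on $\{t\le t_1\}\setminus\{\pm1\}$, then $t\circ F\le bt$ on $\{t\le t_1\}$, as one sees by applying $F$ to a shortest path from $z$ to $\Lambda$.

The $\tilde g_\iota$ are uniformly bounded in $C^2$ near $\Lambda$. At $x\in\Lambda$ their differential is multiplication by $g_\iota'(x)\geq c$. For small $t_1$ they are therefore local diffeomorphisms on the convex set $\{t\le t_1\}$, and satisfy there
\begin{equation}\label{e:bilip}
|\tilde g_\iota(z)-\tilde g_\iota(z')|\geq c|z-z'|.
\end{equation}
Since they fix $\pm1$, it follows that $\dil_{\tilde g_\iota}\le C$, so $t\circ\tilde g_\iota\le Ct$. Now $A_\iota(z)$ is a convex combination of $\pm z$, with weight $\ell_\iota$, and a point of $\Lambda$. As $\cosh t(z)$ is a convex function of $z$,
\[ \cosh t(A_\iota z)-1\le\ell_\iota(\cosh t(z)-1). \]
Hence $t\circ\tilde v_\iota\le C\sqrt{\ell_\iota}\,t$ on $\{t\le t_1\}$. This proves \eqref{e:contract} for all but finitely many $\iota$.

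For each remaining $\iota$, the function $\dil_{\tilde v_\iota}$ extends continuously to a neighbourhood of $\Lambda$. The only point to check is an endpoint $e$ with $v_\iota(e)=\pm1$, and there $\tilde v_\iota(z)-v_\iota(e)=v_\iota'(e)(z-e)+O(|z-e|^2)$. On $\Lambda$ the function equals $|\nu_\iota'|<p'$. Decreasing $t_1$ gives \eqref{e:contract} for all $\iota$, and Bernstein--Walsh then bounds the first term in the lemma.

For the second term suppose $y\ne0$. Choose $\eta\in(0,1/3)$ with $p'(1+\eta)/(1-\eta)\le p$, and put $t_0=t_1/2$. On the disc $\Delta$ with centre $z$ and radius $\eta|y|$, Harnack's inequality gives $t\le t(z)(1+\eta)/(1-\eta)$. So $|\phi|\le e^{pMt(z)}\|\phi\|_\infty$ on $\tilde v_\iota(\Delta)$. By \eqref{e:bilip} and the openness of $\tilde g_\iota$, this set contains the disc of radius $c\eta\ell_\iota|y|$ about $\tilde v_\iota(z)$. Cauchy's estimate finishes the proof.
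\end{proof}

\begin{lemma}\label{l:trunc}
Let $f\in\upd\cup\une$ satisfy $(\D)$ and let $0<\gamma<\check\lambda$. There is $K\in\kappa^*(\D)$ such that
\[ \|(\id-\prj_N)\tro\phi\|_H\le K(N)\|\phi\|_\infty\qquad(\phi\in E_{\gamma N}). \]
\end{lemma}

\begin{proof}
Consider first the interval, and assume $\|\phi\|_\infty=1$. Choose $p>1/\check\lambda$ with $b:=1-p\gamma>0$, and take $t_0$ from Lemma \ref{l:ellipse}. The function
\[ \Psi=\sum_\iota\ell_\iota\,\widetilde{g_\iota'}\cdot\phi\circ\tilde v_\iota \]
is a $C^1$ extension of $\tro\phi$. Since $\phi$ is holomorphic,
\[ \dbar\Psi=\sum_\iota\ell_\iota\Big(\dbar\widetilde{g_\iota'}\cdot\phi\circ\tilde v_\iota\pm\ell_\iota\,\widetilde{g_\iota'}\cdot\phi'\circ\tilde v_\iota\cdot\dbar\tilde g_\iota\Big). \]
Lemma \ref{l:ellipse} therefore gives
\begin{equation}\label{e:Psi}
|\Psi|\le Ce^{(1-b)Nt},\qquad|\dbar\Psi|\le C\,\Omega\,e^{(1-b)Nt}\qquad\text{on }\{t\le t_0\}.
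\end{equation}

Put $G=\Psi\circ\cos$. For $0\le t\le t_0$ let $G_j(t)$ and $B_j(t)$ be the $j$th Fourier coefficients of $G(\cdot-it)$ and $(\dbar G)(\cdot-it)$. By Parseval's identity and \eqref{e:Psi},
\begin{gather*}
\sum_j|B_j(t)|^2\le Ce^{2(1-b)Nt}\omega(t),\\
\omega(t):=\int_0^{2\pi}\Omega(\cos(\theta-it))^2\,|\sin(\theta-it)|^2\,d\theta.
\end{gather*}
The definition of $\dbar$ gives $(e^{-jt}G_j)'=2ie^{-jt}B_j$, so
\[ G_j(0)=e^{-jt_0}G_j(t_0)-2i\int_0^{t_0}e^{-jt}B_j(t)\,dt. \]
Let $j>N$. The first term is $O(e^{-bjt_0})$. By Cauchy--Schwarz, the squared modulus of the integral is at most
\[ \int_0^\infty e^{-bjt}\,t\,dt\int_0^{t_0}e^{-(2-b)jt}|B_j|^2\frac{dt}t\le\frac1{(bj)^2}\int_0^{t_0}e^{-(2-b)Nt}|B_j|^2\frac{dt}t. \]
Multiply by $j^2$ and sum. Treating $j<-N$ in the same way in the upper half-plane, we obtain
\begin{equation}\label{e:key}
\|(\id-\prj_N)\tro\phi\|_H^2\le Ce^{-bNt_0}+C\int_0^{t_0}e^{-bNt}\omega(t)\frac{dt}t.
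\end{equation}

The right side does not depend on $\phi$. Under $(\DA_\delta)$ the integral vanishes. Under $(\DD_r)$ with $r>1$ it is $O(N^{2-2r})$, because $|y|\le\sinh t$ and \eqref{e:omega1} gives $\omega(t)\le Ct^{2r-2}$. Suppose finally that $r\in\N$. The Jacobian of $\cos$ is $|\sin|^2$, and $t^{1-2r}\le C|y|^{1-2r}$, so \eqref{e:omega2} gives $\int_0^{t_0}\omega(t)t^{1-2r}dt<\infty$. The integral in \eqref{e:key} equals
\[ N^{2-2r}\int_0^{t_0}(Nt)^{2r-2}e^{-bNt}\,\omega(t)t^{1-2r}\,dt, \]
which is $o(N^{2-2r})$ by dominated convergence.

On the circle, extend $v$ by the same formula and take $G=\Psi=\pm\sum_\iota\widetilde{v_\iota'}\cdot\phi\circ\tilde v_\iota$. This function is $2\pi$-periodic. Fix $p'\in(1/\check\lambda,p)$. For small $|y|$ we have $|\Im\tilde v|\le p'|y|$, and $|\phi(z)|\le e^{\gamma N|\Im z|}$ everywhere. Cauchy's estimate on discs of radius $(p-p')|y|$ gives \eqref{e:Psi} with $t=|y|$ and $\Omega=\sum_\iota(|\dbar\widetilde{v_\iota'}|+|y|^{-1}|\dbar\tilde v_\iota|)$. The bounds \eqref{e:omega1} and \eqref{e:omega2} hold over a period, with Fourier series in place of Fourier integrals. The rest of the proof is unchanged, with $\omega(t)=\sum_\pm\int_0^{2\pi}\Omega(x\pm it)^2dx$.
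\end{proof}

\subsection{Stability and convergence}

Let $\Q_N$ be the orthogonal projection of $L^2(0,\pi)$ onto the span of $\sin k\theta$, $1\le k\le N$. On the interval, $\Dt\prj_N=\Q_N\Dt$. The next lemma says that $\Q_N$ keeps or discards a wave according to its local frequency.

\begin{lemma}\label{l:wave}
Let $\nu\in C^2(0,\pi)$ be real, let $a\in L^2(0,\pi)$ vanish almost everywhere on $\{|\nu'|=1\}$, and let $j\in\Z$. As $N\to\infty$ through real values,
\[ \big\|\Q_{N+j}(ae^{iN\nu})-\one_{\{|\nu'|<1\}}\,ae^{iN\nu}\big\|_2\to0. \]
\end{lemma}

\begin{proof}
By linearity and density we may assume that $a$ is $C^1$, with compact support in one of the open sets $\{|\nu'|<1\}$ and $\{|\nu'|>1\}$. Take $k>N+j$ in the first case and $1\le k\le N+j$ in the second. For large $N$ we have $|N\nu'\pm k|\geq c(N+k)$ on $\supp a$. One integration by parts bounds the $k$th sine coefficient of $ae^{iN\nu}$ by $C/(N+k)$. The squares of these bounds sum to $O(1/N)$.
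\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
It suffices to prove that
\begin{equation}\label{e:stab}
\|\si_N\phi\|_H\geq c\|\phi\|_H\qquad(\phi\in E_N,\ N\text{ large}),
\end{equation}
because $\si_N(\sch_N\prj_N\phi-\prj_N\sch\phi)=\prj_N\si(\id-\prj_N)\sch\phi$. For $f\in\upd$, \eqref{e:stab} follows from $\si_N=\si+(\id-\prj_N)\tro$, Lemma \ref{l:basic}(c), and Lemma \ref{l:trunc} with $r=\gamma=1$.

Let $f\in\une$. We claim that for large $N$ the operator $\id-\Q_N\M$ has a uniformly bounded inverse on $L^2(0,\pi)$. Take $W$ from Lemma \ref{l:basic}(d), of degree $d$, and put $\Q_N'=W\Q_NW^{-1}$. Since $\|\Q_NW^{-1}\M W\|_2\le\|W^{-1}\M W\|_2<1$, the series
\[ R_N=(\id-\Q_N'\M)^{-1}=\sum_{k\geq0}(\Q_N'\M)^k \]
converges geometrically, uniformly in $N$. We have
\begin{equation}\label{e:factor}
\id-\Q_N\M=(\id-X_N)R_N^{-1},\qquad X_N=[\Q_N,W]\,W^{-1}\M R_N,
\end{equation}
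and the $X_N$ are uniformly bounded. The claim will follow once we show that $\|X_N^2\|_2\to0$.

In the sine basis, multiplication by $W$ has non-zero entries only within distance $d$ of the diagonal. Hence $[\Q_N,W]=\Pi_N[\Q_N,W]\Pi_N$, where $\Pi_N=\Q_{N+d}-\Q_{N-d-1}$. It is therefore enough to show, for fixed $k\geq0$ and $|j|\le d$, that
\begin{equation}\label{e:edge}
\Pi_NW^{-1}\M(\Q_N'\M)^k\sin((N+j)\theta)\to0\quad\text{in }L^2.
\end{equation}

Say that a sequence $(\psi_N)$ in $L^2$ has \emph{level} $n$ if it can be approximated arbitrarily well, in the seminorm $\limsup_N\|\cdot\|_2$, by finite sums of sequences $ae^{\pm iN\nu_w}$ with $w\in I^n$ and $a\in L^2$ independent of $N$. For the empty word we take $\nu_w(\theta)=\theta$, so $\sin((N+j)\theta)$ has level $0$. Multiplication by $W^{\pm1}$ preserves the level. The operator $\M$ raises it by one, since its series converges in norm and $\nu_w\circ\nu_\iota=\nu_{w\iota}$. For $n\geq1$, \eqref{NR} and Lemma \ref{l:wave} show that $\Q_N$ preserves level $n$, and that $\Pi_N$ sends sequences of level $n$ to null sequences. This proves \eqref{e:edge} and the claim.

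If \eqref{e:stab} fails, then along a subsequence there are $\phi_N\in E_N$ with $\|\phi_N\|_H=1$, $\|\si_N\phi_N\|_H\to0$ and $\phi_N\to\phi$ weakly in $H$. The $\prj_N$ are self-adjoint and converge strongly to $\id$, so $\si\phi=0$. Thus $\phi=0$, and $\|\phi_N\|_\infty\to0$ by compactness. By Lemma \ref{l:basic}(b),
\[ \|(\id-\Q_N\M)\Dt\phi_N\|_2\le\|\Dt\si_N\phi_N\|_2+C\|\phi_N\|_\infty\to0. \]
The claim now gives $\|\phi_N\|_H\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Part (a) is contained in Lemma \ref{l:trunc}. By Theorem \ref{t:stable}, part (b) follows from the estimate
\begin{equation}\label{e:tail}
\|(\id-\prj_N)\sch\phi\|_H\le K(N)\|\phi\|_{BV}\qquad(\phi\in E_{\gamma N},\ N\text{ large}),
\end{equation}
which we prove without using \eqref{NR}.

Fix $n$ with $\check\lambda_n>1$ and $\|\M^n\|_2\le\frac12$. Put $\psi=\sch\phi$, $\psi^\perp=(\id-\prj_N)\psi$ and $\phi_0=\phi-u\ti\phi\in E_{\gamma N}$. Since $\ti\psi=\ti\phi$, we have $\psi=\tro\psi+\phi_0$, and so
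\[ \psi=\tro^n\psi^\perp+\tro^n\prj_N\psi+\sum_{k=0}^{n-1}\tro^k\phi_0. \]
Apply $\id-\prj_N$, which annihilates $\phi_0$. We estimate the first term by Lemma \ref{l:basic}(b). For the second we apply Lemma \ref{l:trunc} to $f^n$, with $1$ in place of $\gamma$. For the others we apply it to $f^k$, as we may because $\gamma<\check\lambda_k$. This gives $K\in\kappa^*(\D)$ with
\[ \|\psi^\perp\|_H\le\tfrac12\|\psi^\perp\|_H+C\|\psi^\perp\|_\infty+K(N)\big(\|\psi\|_\infty+\|\psi^\perp\|_\infty+\|\phi_0\|_\infty\big). \]
Cauchy--Schwarz on Fourier coefficients gives $\|\psi^\perp\|_\infty\le CN^{-1/2}\|\psi^\perp\|_H$. For large $N$ all terms in $\psi^\perp$ can thus be absorbed on the left. Since $\|\psi\|_\infty+\|\phi_0\|_\infty\le C\|\phi\|_{BV}$, we obtain \eqref{e:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:taper}]
Let $\Q_N^\sharp$ be the tapered version of $\Q_N$. It is a contraction, and $\Dt\prj_N^\sharp=\Q_N^\sharp\Dt$. The commutator $[\Q_N^\sharp,W]$ has a banded matrix with entries $O(1/N)$. The operator $X_N$ in the analogue of \eqref{e:factor} therefore tends to zero in norm, and the proof of \eqref{e:stab} applies to $\si_N^\sharp$ without \eqref{NR}.

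Let $\psi=\sch\phi$ and $M=\lfloor N/2\rfloor$. Since $\prj_N^\sharp$ is the identity on $E_M$,
\[ \phi-\si_N^\sharp\prj_M\psi=\prj_N^\sharp\si(\id-\prj_M)\psi. \]
Apply $(\si_N^\sharp)^{-1}$ and use \eqref{e:tail} at order $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mobius}]
A calculation gives
\[ \Theta_s'(x)\sqrt{\frac{1-x^2}{1-\Theta_s(x)^2}}=\frac{\sqrt{1-s^2}}{1+sx}. \]
So the set where the branch $w$ of $f_s$ has slope $\pm1$ in the $\theta$ coordinate corresponds, under $\Theta_s$, to
\[ Z_{w,s}=\Big\{x\in(-1,1):|\nu_w'(\cos^{-1}x)|\,\frac{1+sx}{1+sv_w(x)}=1\Big\}. \]
An iterate of $v_w$ is a contraction, so $v_w$ has a single fixed point. At every other $x$ the quotient is strictly monotone in $s$. For fixed $w$ the sets $Z_{w,s}$ are thus disjoint apart from one point, and only countably many of them have positive measure. There are countably many words.
\end{proof}

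\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(a) On the circle let $a=1$. On the interval let $a\geq0$ be a non-zero, smooth, even, $2\pi$-periodic function vanishing near $0$ and $\pi$. Put
\[ R(\theta)=a(\theta)\sum_{k\geq1}b_k2^{-kr}\cos2^k\theta. \]
If $r\notin\N$, take $b_k=1$. If $r\in\N$, take $b_k=k^{-1}+(2^{k(r-1)}K(2^k-1))^{1/2}$ on an infinite set of $k$ so sparse that $\sum b_k<\infty$, and $b_k=0$ otherwise. In either case $R$ is a $C^r$ function of $\theta$, and hence of $x$.

Let $\rho$ be the probability density proportional to $1+\epsilon R$. Let $\Phi$ be a diffeomorphism of $\Lambda$ with $\Phi'=|\Lambda|\rho$, and let $f=\Phi^{-1}\circ f_0\circ\Phi$, where $f_0$ is the doubling map. Then $f$ satisfies $(\DD_r)$ and has invariant density $\rho$. The map $f_0$ has $\check\lambda\geq\sqrt2$. As $\epsilon\to0$, the derivative $\Phi'$ tends uniformly to $1$, and on the interval so does $(1-\Phi^2)/(1-x^2)$. Hence $f$ has $\check\lambda>1$ for small $\epsilon$.

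The Fourier coefficient of $R$ at $2^k$ is $\frac12\hat a(0)b_k2^{-kr}+O(2^{-k(r+1)})$, because $\hat a$ decays rapidly. Since $|j\hat\phi(j)|\le C\Var\phi$, we get $d_N\geq cb_k2^{k(1-r)}$ whenever $k$ is large and $2^k>N$. If $r\notin\N$, choose $2^k\in(N,2N]$. If $r\in\N$, choose $N=2^k-1$ with $b_k\neq0$. This proves the assertions about $d_N$. Those about operator norms follow from
\[ \rho_N-\rho=(\sch_N-\sch)u=\sch(\tro_N-\tro)\rho_N \]
and the boundedness of $\|\rho_N\|_{BV}$.

(b) We treat $\sch$ first. Choose $\gamma'<\gamma$, a word $w\in I^n$ and an open interval $V\subset(0,\pi)$ on which $\gamma'|\nu_w'|>1$. Let $c_0=\min h_w$, and choose $m\geq n$ with $\sum_{k>m}\|\M^k\|_2\le c_0/2$. Almost every point has an infinite orbit that stays in $\bigcup_\iota\mathcal O_\iota$. We can therefore choose a real $a\in C_c^\infty(\nu_w(V))$, with $\|a\|_2=1$, such that $\supp a$ and its first $m$ images under $\cos^{-1}\circ f\circ\cos$ are pairwise disjoint. Put
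\[ a_N=ae^{i\gamma'N\theta},\qquad\phi_N=(i\gamma'N)^{-1}\prj_{\gamma N}a_N,\qquad\psi_N=\overline{a_N}\circ\nu_w. \]
By Lemma \ref{l:wave}, $\Dt\phi_N=a_N+o(1)$ and $\Q_N\psi_N=o(1)$ in $L^2$. Also $\|\psi_N\|_2\le1$, since $|\nu_w'|>1$ on $V$.

The $\phi_N$ are bounded and weakly null in $H$, so $\|\sch\phi_N\|_\infty\to0$. Differentiating $\si\sch\phi_N=\phi_N$ and using Lemma \ref{l:basic}(b) gives $\Dt\sch\phi_N=\sum_{k\geq0}\M^ka_N+o(1)$ in $L^2$. Integrate this against $\psi_N$. The terms with $k\le m$ and $k\neq n$ vanish, as the supports are disjoint. The term $k=n$ has modulus $\int h_w|\nu_w'|(a\circ\nu_w)^2\geq c_0$, and the terms with $k>m$ contribute at most $c_0/2$. On the other hand $\Dt\sch_N\phi_N$ is bounded in $L^2$ and lies in the range of $\Q_N$, so its integral against $\psi_N$ tends to zero. Thus
\[ \|a\|_\infty\Var(\sch\phi_N-\sch_N\phi_N)\geq c_0/2-o(1), \]
while $\|\phi_N\|_{BV}\le C$. For $\tro$ the argument is the same with $n=1$ and $\Dt\tro\phi_N=\M a_N+o(1)$.
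\end{proof}

\subsection{Maps for which the method fails}\label{ss:counter}

A branch with $|\nu'|=1$ on an interval carries waves at the cut-off frequency to waves at the same frequency. Truncation gives such a wave a tail that decays only like the reciprocal of distance. Many such branches can gather this tail up again with a logarithmically large gain, and this produces a spurious eigenvalue $1$. We now build a family of maps that does this.

Fix $\lambda>1$ and put $\varkappa=1/(4\lambda)$. Define $0<\theta_0<\theta_1<\theta_2=\pi/4$ by $\sin\theta_{a-1}=\varkappa\sin\theta_a$ for $a=1,2$. Set
\begin{gather*}
\alpha=\Big(2\pi\sin\frac{\theta_0-\theta_2}2\Big)^{-1},\qquad\beta=\Big(2\pi\sin\frac{\theta_0+\theta_2}2\Big)^{-1},\\
P(\mu)=(1+\beta\mu)^2-\alpha^2\mu^2.
\end{gather*}
Since $|\alpha|>\beta>0$, there is $\Gamma\geq1$ such that $P(\mu)\le-1$ for $\mu\geq\varkappa^2\Gamma/(8\pi)$. Let $\eta>0$ be small. Let $m_2$ be the least integer with $\eta\sum_{k=2}^{m_2}k^{-1}\geq\Gamma$, and put $m_1=m_2^2$ and $\epsilon=\eta/m_1$. Here and in Appendix \ref{a:sing}, constants in $O(\cdot)$ depend only on $\lambda$.

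For $a=1,2$ let $J_a\subset J_a'$ be the closed intervals with centre $\theta_a$ and lengths $2\epsilon$ and $4\epsilon$. Choose a smooth $\chi_a:[0,\pi]\to[0,1]$ that is supported in $J_a'$, equals $1$ exactly on $J_a$, and has integral $3\epsilon$. Put
\[ b_a=\chi_a+\epsilon_a(1-\chi_a)\sin\theta, \]
where $\epsilon_a=O(\epsilon)$ is positive and chosen so that $\int_0^\pi b_a=4\epsilon$. Then $b_a=1$ on $J_a$ and $b_a<1$ elsewhere. Moreover $b_a/\sin\theta$ is a smooth positive function of $x\in[-1,1]$, bounded by $2/\sin\theta_a$.

For $2\le k\le m_a$ let $O_{a,k}$ be the interval with centre $\theta_{a-1}+4k\epsilon$ and length $4\epsilon$. It lies within $6\eta$ of $\theta_{a-1}$. Define bijections $\nu_{a,k}:[0,\pi]\to O_{a,k}$ by
\[ \nu_{1,k}'=b_1,\qquad\nu_{2,k}'=-b_2. \]
The corresponding branches $v_{a,k}$ are $C^\infty$ diffeomorphisms onto their images, with
\[ h_{a,k}=b_a\frac{\sin\nu_{a,k}}{\sin\theta}\le2\varkappa+O(\eta)<1/\lambda. \]
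Cut the rest of $[-1,1]$ into finitely many intervals of length less than $2/\lambda$, and give each an increasing affine inverse branch. We call these branches \emph{ordinary}, and single out one of them as $v_0$. By \eqref{e:concave} in Appendix \ref{a:basic} they satisfy $|\nu_\iota'|\le\sqrt{\ell_\iota}<1$. Every $\nu_\iota$ is smooth on $[0,\pi]$. For instance, the branch fixing $1$ satisfies $\sin(\nu_\iota/2)=\sqrt{\ell_\iota}\sin(\theta/2)$.

We now add parameters. Fix $\chi_0\in C_c^\infty(0,\pi)$ equal to $1$ near $J_1'\cup J_2'$. Replace each $\nu_{a,k}$ by $\nu_{a,k}+\tau_{a,k}\chi_0$, and replace $v_0$ by $v_0+\xi$, where $\xi$ is real, $C^\infty$ and supported in $[-\frac12,\frac12]$. Let $\F$ be the set of pairs $(\tau,\xi)$ with $|\tau|_\infty+\|\xi\|_{C^1}<\epsilon_0$, with the $C^\infty$ topology. We take $\epsilon_0$ so small that throughout $\F$:
\begin{itemize}
\item the branches are diffeomorphisms onto the same intervals, with $|v_\iota'|<1/\lambda$;
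\item for a fixed $\vartheta_0<1$, the ordinary branches have $|\nu_\iota'|\le\vartheta_0$, and $|\nu_{a,k}'|\le\vartheta_0$ off $J_a'$.
\end{itemize}
On $J_a'$ we still have $|\nu_{a,k}'|=b_a$, so every map in the family has $\check\lambda=1$. The following lemma is proved in Appendix \ref{a:sing}.

\begin{lemma}\label{l:sing}
Suppose $\eta$ is small enough. Let $\tau\mapsto(\tau,\xi(\tau))\in\F$ be continuous on a neighbourhood of some $\tau_*$. Then for every large $N$ there is $\tau$ with $|\tau-\tau_*|_\infty\le\pi/N$ at which $\si_N$ is singular.
\end{lemma}

To use this lemma repeatedly, we must be able to move $\tau$ without disturbing the Galerkin matrices already arranged.

\begin{lemma}\label{l:submersion}
Let $(\tau,\xi)\in\F$, and suppose that $\xi$ is a non-zero multiple of $e^x$ on an open interval $U\subset(-\frac12,\frac12)$. For every $N$ there is a finite-dimensional space $V\subset C_c^\infty(U)$ such that the derivative at $0$ of $V\ni\xi_1\mapsto\tro_N(\tau,\xi+\xi_1)$ is an isomorphism onto the real $(N+1)\times(N+1)$ matrices.
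\end{lemma}

\begin{proof}
Let $T_k$ be the Chebyshev polynomials. The derivative of $\tro T_k$ in the direction $\xi_1$ is $(\xi_1\,T_k\circ v_0)'$. The derivative of the $(j,k)$ matrix entry is thus a non-zero multiple of
\[ \int_U\xi_1\;T_k\circ v_0\;\Big(\frac{T_j}{\sqrt{1-x^2}}\Big)'dx. \]
It suffices to show that these functionals of $\xi_1$ are linearly independent. A linear relation gives polynomials $p_0,\dots,p_N$ with
\[ \sum_k\big((1-x^2)p_k'+xp_k\big)\,T_k\circ v_0=0\quad\text{on }U. \]
On $U$ the function $v_0$ is affine plus a non-zero multiple of $e^x$, so it is transcendental over the rational functions. Every bracket therefore vanishes. Then $p_k/\sqrt{1-x^2}$ is constant, which forces $p_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Choose disjoint open intervals $U_1,U_2,\dots$ in $(-\frac14,\frac14)$. Let $\tau^0=0$ and $N_0=\deg u$. Let $\xi^0$ be a non-zero multiple of $e^x$ on $[-\frac14,\frac14]$, with $\|\xi^0\|_{C^1}<\epsilon_0/2$. We construct $(\tau^j,\xi^j)\in\F$ and $N_j>2N_{j-1}$ such that:
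\begin{enumerate}[(i)]
\item $|\tau^j-\tau^{j-1}|_\infty+\|\xi^j-\xi^{j-1}\|_{C^j}\le2^{-j-2}\epsilon_0$, and $\xi^j-\xi^{j-1}$ is supported in $U_{2j-1}\cup U_{2j}$;
\item the parameters $(\tau^j,\xi^j)$ and $(\tau^{j-1},\xi^{j-1})$ give the same $\tro_{N_{j-1}}$;
\item at $(\tau^j,\xi^j)$, the operator $\si_{N_j}$ is singular if $j$ is odd, and is invertible with $\int|\rho_{N_j}|\,dx\geq j$ if $j$ is even.
\end{enumerate}
By (i) the parameters converge in $\F$. Since $\tro_N$ determines $\tro_M$ for $M\le N$, (ii) and continuity show that the limit map satisfies (iii) for every $j$. This proves the theorem.

For step $j$, apply Lemma \ref{l:submersion} on $U_{2j-1}$ and the implicit function theorem. They give a continuous family $(\tau,\xi(\tau))$ through $(\tau^{j-1},\xi^{j-1})$, for $\tau$ near $\tau^{j-1}$, along which $\tro_{N_{j-1}}$ is constant. For large $N_j$, Lemma \ref{l:sing} gives a member of this family, as close to $(\tau^{j-1},\xi^{j-1})$ as we wish, at which $\si_{N_j}$ is singular. If $j$ is odd we are done.

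Suppose $j$ is even. We work with real polynomials and write $E'=E_{N_{j-1}}$ and $\prj'=\prj_{N_{j-1}}$. As $\si$ is injective, some $\prj_M\si$ is injective on $E'$ at $(\tau^{j-1},\xi^{j-1})$, and hence at nearby parameters. So for large $N_j$, a null vector $\phi\neq0$ of $\si_{N_j}$ lies outside $E'$. For $t\neq0$ consider the affine space of operators $T$ on $E_{N_j}$ with
\[ \prj'T|_{E'}=\si_{N_{j-1}},\qquad T\phi=tu. \]
Its distance from $\si_{N_j}$ tends to zero with $t$.

This affine space contains an invertible operator. Indeed, let $T|_{E'}$ be $\si_{N_{j-1}}$ plus an injection of $E'$ into $E_{N_j}\ominus E'$, which exists because $N_j>2N_{j-1}$. Since $u\in E'$, the resulting $T$ is injective on $E'\oplus\R\phi$, and so it extends to an invertible operator. The determinant is a polynomial, so invertible operators are dense in the affine space.

We can therefore choose an invertible $T$ in it, arbitrarily close to $\si_{N_j}$, with $T^{-1}u=\phi/t$ arbitrarily large. By Lemma \ref{l:submersion} and the inverse function theorem, a small change of $\xi$ in $U_{2j}$ turns $\si_{N_j}$ into $T$. Then (i)--(iii) hold.
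\end{proof}

\appendix

\section{Consequences of bounded distortion}\label{a:basic}

We use the classical spectral gap of full-branch expanding maps with bounded distortion: for $f\in\upd\cup\une$ there are $C$ and $\vartheta<1$ with
\begin{equation}\label{e:gap}
\|\tro^n\phi\|_{BV}\le C\vartheta^n\|\phi\|_{BV}\qquad(\phi\in BV,\ \ti\phi=0).
\end{equation}
It follows from Rychlik's quasi-compactness theorem \cite{Ry} and the exactness of such maps \cite[Chapter 4]{Aa}.

We also recall from \cite[Appendix A]{W} why C-expansion and bounded distortion give an expanding iterate. For $w\in I^n$ the interval $v_w(\Lambda)$ has length at most $\pi\check\lambda^{-n}$. By the chain rule, the oscillation of $\log|v_w'|$ is at most $C\sum_{k\geq0}\check\lambda^{-k}$. Hence $|v_w'|\le C\check\lambda^{-n}$.

\begin{proof}[Proof of Lemma \ref{l:basic}]
We treat the interval. On the circle, $\nu_w=v_w$ and the same proof applies, with $\ell_w=|v_w(2\pi)-v_w(0)|/2\pi$ and without \eqref{e:concave}.

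(a) The sequence $\sup_{w\in I^n}\|v_w'\|_\infty$ is finite and submultiplicative, and is less than $1$ for some $n$. So it decays exponentially. By the chain rule $|v_w''/v_w'|\le C$ for all words, whence $c\ell_w\le|v_w'|\le C\ell_w$. Concavity of $1-x^2$ gives
\begin{equation}\label{e:concave}
1-v_w(x)^2\geq\ell_w(1-g_w(x)^2)\geq c\,\ell_w(1-x^2).
\end{equation}
Now $\nu_w'(\theta)=v_w'(x)\sqrt{(1-x^2)/(1-v_w(x)^2)}$. So $\nu_w'$ extends continuously to $[0,\pi]$ and $|\nu_w'|\le C\sqrt{\ell_w}$, which proves the bound on $\check\lambda_n$.

For fixed $n$, condition $(\DD_r)$ passes to $f^n$ by the product and chain rules. So does $(\DA_\delta)$, on a smaller ellipse, because the $v_\iota$ are uniformly Lipschitz near $\Lambda$.

(b) Differentiate $\tro^n\phi=\sum_wh_w\,\phi\circ\nu_w$ and use $h_w+|\Dt h_w|\le C\ell_w$. This gives the second inequality. Put $\mathcal Tb=\sum_\iota h_\iota^2|\nu_\iota'|\,b\circ\nu_\iota$. For positive $W$, Cauchy--Schwarz gives
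\begin{equation}\label{e:cs}
|\M^n(W\psi)|^2\le\mathcal T^n(W^2)\sum_{w\in I^n}|\nu_w'|\,|\psi\circ\nu_w|^2,
\end{equation}
and the last sum has integral $\|\psi\|_2^2$. Taking $W=1$ gives $\|\M^n\|_2^2\le\|\mathcal T^n1\|_\infty\le C\sum_w\ell_w^{5/2}$, which decays exponentially. The same bound, applied to a tail of the series for $\M$, gives convergence in norm.

(c) By (b), $\|\tro^n\phi\|_H\le C\vartheta^n\|\phi\|_H+C\|\phi\|_\infty$. Applying this to $\tro^n\phi$ and using \eqref{e:gap}, we get $\|\tro^{2n}\phi\|_H\le C\vartheta^n\|\phi\|_H$ when $\ti\phi=0$. Boundedness follows from
\[ \sch\phi=u\ti\phi+\sum_{n\geq0}\tro^n\big(\phi+(\tro u-2u)\ti\phi\big). \]

(d) The function $W_0=(\sum_{n\geq0}\mathcal T^n1)^{1/2}$ is continuous and at least $1$, and $\mathcal T(W_0^2)=W_0^2-1$. By \eqref{e:cs}, $\|W_0^{-1}\M W_0\|_2^2\le1-\|W_0\|_\infty^{-2}$. Take for $W$ a cosine polynomial uniformly close to $W_0$.
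\end{proof}

\section{Proof of Lemma \ref{l:sing}}\label{a:sing}

We reduce the singularity of $\si_N$ to the vanishing of a determinant that is close to $P(\mu)$, where $\mu$ is controlled by $\tau$. We then show that this determinant changes sign. We work in real $L^2(0,\pi)$ and put $n=N+\frac12$. The constants are chosen in the order $\eta$, $s$, $N$.

\medskip\noindent\emph{Step 1: passing to high derivatives.}
Let $s\geq2$ be even, and let $\J=(1-\Dt^2)^{s/2}$ act on cosine series. Put $\G=\J(\tro-u\ti)\J^{-1}$. By Leibniz's rule, first on cosine polynomials and then by density,
\[ \G=\M_s+\Cp,\qquad\M_s\psi=\sum_\iota h_\iota(\nu_\iota')^s\,\psi\circ\nu_\iota. \]
Here $\Cp$ is the sum of a rank-one operator and finitely many smooth multiples of $\psi\mapsto(\Dt^j\J^{-1}\psi)\circ\nu_\iota$ with $j<s$. Each $\Dt^j\J^{-1}$ maps $L^2$ boundedly into $C^{1/2}$. So $\Cp$ is compact and depends norm-continuously on the parameter in $\F$. The operator $\M_s$ and its adjoint depend strongly continuously on the parameter, as one checks on continuous functions.

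Since $\si$ is injective, so is $\id-\G$. If $\psi\neq0$ is annihilated by $\id-\G\prj_N$, then $\J^{-1}\prj_N\psi$ is a non-zero null vector of $\si_N$.

Split $\M_s=\A+\mathcal R$, where
\[ \A\psi=\sum_{a,k}\one_{J_a'}\,h_{a,k}\,b_a^s\,\psi\circ\nu_{a,k}. \]
As in \eqref{e:cs}, $\|\A\|_2\le C_\eta$ and $\|\mathcal R\|_2\le C_\eta\vartheta_0^{s-1/2}$. Here and below, $C_\eta$ is independent of $s$, of $N$ and of the parameter.

\medskip\noindent\emph{Step 2: the tail of the Dirichlet kernel.}
The kernel of $\prj_N$ is
\[ \frac1{2\pi}\left(\frac{\sin n(\theta-\sigma)}{\sin\frac{\theta-\sigma}2}+\frac{\sin n(\theta+\sigma)}{\sin\frac{\theta+\sigma}2}\right). \]
It is $O(1)$ on $O_{a,k}\times J_a'$. Using $m_2^2\epsilon=\eta\le1$, we see that it equals
\begin{align*}
&\frac{\sin n(\theta-\sigma)}{4\pi k\epsilon}+O\Big(\frac1{k^2\epsilon}\Big)&&\text{on }O_{2,k}\times J_1',\\
&\alpha\sin n(\theta-\sigma)+\beta\sin n(\theta+\sigma)+O(\eta)&&\text{on }O_{1,k}\times J_2'.
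\end{align*}
Let $F_N$ be the operator whose kernel is given by the main terms on these two families of rectangles and vanishes elsewhere. It has rank at most $4$ and norm at most $C_\eta$. By the Riemann--Lebesgue lemma, $F_N$ and $F_N^*$ tend strongly to zero. Put $Z_N=\prj_N-F_N$ and $J'=J_1'\cup J_2'$.

We use the equivalent Hilbert norm
\[ \|\psi\|_*^2=\int_{[0,\pi]\setminus J_2'}\psi^2+\eta^2\int_{J_2'}\psi^2. \]
Consider a kernel on $J'\times J'$ whose size on $J_a'\times J_{a'}'$ is at most a constant times the $(a,a')$ entry of
\begin{equation}\label{e:block}
\frac1\epsilon\begin{pmatrix}1&\eta\\ \eta^{-1}&1\end{pmatrix}.
\end{equation}
Its Hilbert--Schmidt norm for $\|\cdot\|_*$ is $O(1)$. We now sum the kernel estimates above over $k$, using $m_a\le\eta/\epsilon$ and $\sum_{k=2}^{m_2}k^{-1}=O(1/\eta)$. The kernel of $\A F_N$ obeys the bound \eqref{e:block}, and that of $\A Z_N\one_{J'}$ obeys $\eta$ times this bound. Thus
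\[ \|\A F_N\|_*=O(1),\qquad\|\A Z_N\one_{J'}\|_*=O(\eta). \]
Functions in the range of $\A$ are supported in $J'$. So for small $\eta$ the Neumann series for $(\id-\A Z_N)^{-1}$ converges, with norm at most $C_\eta$, and
\[ \|(\id-\A Z_N)^{-1}\A F_N-\A F_N\|_*=O(\eta). \]

Let $Y_N$ be obtained from $\A F_N$ by replacing the weight $\one_{J_a'}h_{a,k}b_a^s$ with $\varkappa\one_{J_a}$. On $J_a'$ this weight is $(\varkappa+O(\eta))b_a^{s+1}$, and $b_a^{s+1}\to\one_{J_a}$ pointwise as $s\to\infty$. By dominated convergence, $\|\A F_N-Y_N\|_*=O(\eta)$ for large $s$. Also $\mathcal R\to0$ as $s\to\infty$. We can therefore fix $s$ such that, for all $N$ and all parameters, the operator $B_N^0=\id-\M_sZ_N$ has an inverse bounded by $C_\eta$, and
\begin{equation}\label{e:model}
X_N^0:=(B_N^0)^{-1}\M_sF_N\quad\text{satisfies}\quad\|X_N^0-Y_N\|_*=O(\eta).
\end{equation}
We also have $\|Y_N\|_*=O(1)$.

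\medskip\noindent\emph{Step 3: the compact part is negligible.}
Put $B_N=\id-\G Z_N$. We claim that, uniformly over the box $|\tau-\tau_*|_\infty\le\pi/N$, the operator $B_N$ is invertible for large $N$ and
\begin{equation}\label{e:compact}
X_N:=B_N^{-1}\G F_N=X_N^0+o(1)\quad\text{in norm}.
\end{equation}
It suffices to check this along an arbitrary sequence of parameters, one from each box. Such a sequence converges to $(\tau_*,\xi(\tau_*))$. We mark the operators at this limit by a superscript $\infty$.

The operators $B_N^0$ and their adjoints converge strongly to $\id-\M_s^\infty$ and its adjoint, and they have uniformly bounded inverses. Hence $\id-\M_s^\infty$ is invertible, and the inverses and their adjoints converge strongly. By compactness, $(B_N^0)^{-1}\Cp Z_N$ converges in norm to $\Cp'=(\id-\M_s^\infty)^{-1}\Cp^\infty$. The operator $\id-\Cp'$ is injective because $\id-\G^\infty$ is. It therefore has an inverse $\id+\Cp''$ with $\Cp''$ compact, and
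\[ B_N^{-1}=(\id+\Cp''+o(1))(B_N^0)^{-1}. \]
Finally $F_N^*$ and $(X_N^0)^*$ tend strongly to zero, so $\Cp F_N$ and $\Cp''X_N^0$ tend to zero in norm. This proves the claim.

We have $\id-\G\prj_N=B_N(\id-X_N)$. It remains to find a zero of the continuous real function $\Delta_N(\tau)=\det(\id-X_N)$ on the box. Both $X_N$ and $Y_N$ have rank at most $4$. The determinant is Lipschitz on bounded sets of trace-class operators \cite[Theorem 3.4]{Si}. So for large $N$, \eqref{e:model} and \eqref{e:compact} give
\[ \Delta_N(\tau)=\det(\id-Y_N)+O(\eta). \]

\medskip\noindent\emph{Step 4: the change of sign.}
On $J_1$ we have $\nu_{1,k}=c_{1,k}+\theta$, and on $J_2$ we have $\nu_{2,k}=c_{2,k}-\theta$, where $c_{a,k}$ is a constant plus $\tau_{a,k}$. As $\tau$ ranges over the box, the phases $e^{inc_{a,k}}$ independently take every value on the unit circle. Put
\[ \mu_1=\sum_ke^{inc_{1,k}},\qquad\mu_2=\sum_kk^{-1}e^{inc_{2,k}}. \]
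The kernel of $Y_N$ is
\begin{align*}
&\varkappa\,\Im\big(\mu_1e^{in\theta}(\alpha e^{-in\sigma}+\beta e^{in\sigma})\big)&&\text{on }J_1\times J_2',\\
&\frac\varkappa{4\pi\epsilon}\,\Im\big(\mu_2e^{-in(\theta+\sigma)}\big)&&\text{on }J_2\times J_1',
\end{align*}
and zero elsewhere. Its range lies in the real four-dimensional space of functions $\sum_a\one_{J_a}\Re(z_ae^{in\theta})$ with $z_1,z_2\in\mathbb C$. On this space it acts, up to an error tending to zero as $N\to\infty$, by
\[ (z_1,z_2)\mapsto\Big(-i\varkappa\epsilon\mu_1(\alpha z_2+\beta\bar z_2),\ \frac{i\varkappa}{4\pi}\bar\mu_2\bar z_1\Big). \]
Suppose $\mu_1$ and $\mu_2$ are real, and put $\mu=\varkappa^2\epsilon\mu_1\mu_2/(4\pi)$. The product of the two off-diagonal blocks is $z_2\mapsto-\mu(\beta z_2+\alpha\bar z_2)$, which has eigenvalues $-\mu(\beta\pm\alpha)$. Therefore, for large $N$,
\[ \Delta_N(\tau)=P(\mu)+O(\eta). \]

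If all the phases equal $1$, then $\epsilon\mu_1\geq\eta/2$ and $\mu_2\geq\Gamma/\eta$, so $P(\mu)\le-1$. If instead $e^{inc_{1,k}}=1$ and $e^{inc_{2,k}}=(-1)^k$, then $\mu=O(\eta)$, so $P(\mu)=1+O(\eta)$. For small $\eta$ the function $\Delta_N$ thus takes both signs on the box, and so it has a zero there. \qed

\begin{thebibliography}{99}

\bibitem{Aa} J.~Aaronson, \emph{An Introduction to Infinite Ergodic Theory}, American Mathematical Society, 1997.

\bibitem{BH} V.~Baladi and M.~Holschneider, \emph{Approximation of nonessential spectrum of transfer operators}, Nonlinearity, 12 (1999), pp.~525--538.

\bibitem{BS} O.~F. Bandtlow and J.~Slipantschuk, \emph{Lagrange approximation of transfer operators associated with holomorphic data}, arXiv:2004.03534 (2020).

\bibitem{BNT} A.~Blumenthal, I.~Nisoli and T.~Taylor-Crush, \emph{A pseudospectral approach to rigorous numerical estimation of resonances of transfer operators}, arXiv:2507.09021 (2025).

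\bibitem{BoS} A.~B\"ottcher and B.~Silbermann, \emph{Introduction to Large Truncated Toeplitz Matrices}, Springer, 1999.

\bibitem{CF} H.~Crimmins and G.~Froyland, \emph{Fourier approximation of the statistical properties of Anosov maps on tori}, arXiv:1906.04905 (2019).

\bibitem{Dyn} E.~M. Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math., 60 (1993), pp.~45--70.

\bibitem{FRS} F.~Faure, N.~Roy and J.~Sj\"ostrand, \emph{Semi-classical approach for Anosov diffeomorphisms and Ruelle resonances}, arXiv:0802.1780 (2008).

\bibitem{Ry} M.~Rychlik, \emph{Bounded variation and invariant measures}, Studia Math., 76 (1983), pp.~69--80.

\bibitem{Si} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{W} C.~Wormell, \emph{Spectral Galerkin methods for transfer operators in uniformly expanding dynamics}, Numer. Math., 142 (2019), pp.~421--463. Numbering follows arXiv:1705.04431.

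\bibitem{W2} C.~Wormell, \emph{Orthogonal polynomial approximation and Extended Dynamic Mode Decomposition in chaos}, arXiv:2305.08074 (2023).

\end{thebibliography}

\end{document}
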